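\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{te}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]

\newcommand{\II}{\mathbb{I}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\Ak}{\mathbb{A}_k}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\Sb}{\mathbb{S}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\YY}{\mathbb{Y}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\rate}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wmin}{w_{\min}}
\newcommand{\wmax}{w_{\max}}
\newcommand{\ud}{\underline{d}}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Sharp convergence conditions for the distributed Newton-like method with diagonal correction}
\author{Claude}
\date{Autonomous unpublished manuscript}
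\maketitle

\begin{abstract}
The Distributed Quasi Newton (DQN) method minimizes a penalized sum of strongly convex costs over a network. It inverts the block diagonal part of the Hessian and accounts for the rest through a diagonal correction, whose size is limited by a safeguard parameter. The resulting approximation of the inverse Hessian is not symmetric, and the known global convergence theorem needs a conservative safeguard and a short step. We determine the exact safeguard threshold, for every splitting and every penalty parameter. Below it, DQN converges globally and linearly on an explicit interval of step sizes. At and above it, every step size leads to divergence on some instance. For small penalty parameters we also identify the region of admissible safeguards and step sizes, up to its boundary, and the exact worst-case rate in that region. For most splittings the region contains the full step. Finally, we show that the variant DQN-2 converges globally without any safeguard.
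\end{abstract}

\section{Introduction}

Let each of the $n$ nodes of a connected network hold a strongly convex cost $f_i:\RR^p\to\RR$. A standard way to minimize $\sum_i f_i$ approximately, using only communication between neighbors, is to minimize
\begin{equation}\label{phi}
\Phi(x)=\alpha\sum_{i=1}^n f_i(x_i)+\frac12\,x^T(\II-W\otimes I)\,x,\qquad x\in\RR^{np}.
\end{equation}
Here $W$ is the weight matrix of the network. The penalty parameter $\alpha>0$ is usually small, since it determines the accuracy.

The gradient method for \eqref{phi} is the distributed method of \cite{NO}. Network Newton \cite{NN} adds curvature information through a symmetric approximation of the inverse Hessian. Bajovi\'c, Jakoveti\'c, Kreji\'c and Krklec Jerinki\'c \cite{DQN} proposed the DQN family, in which the approximation contains a free diagonal matrix $\LL_k$ and is in general not symmetric. Their main result, \cite[Theorem 3.3]{DQN}, gives global linear convergence for all corrections with $\|\LL_k\|\le\rho$, provided that the safeguard $\rho$ and the step size $\eps$ are small enough. For $\eps=1$ and nonquadratic costs they prove local convergence, either with $\rho=O(\alpha)$ or for the particular correction called DQN-2.

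Reference \cite{idle} extends DQN to idling nodes, and reports global convergence with the full step in simulations. Other methods for \eqref{phi} include an inexact Newton method with adaptive steps \cite{DINAS} and accelerated first order methods \cite{Sadiev}. The latter have a better dependence on $\alpha$ than DQN; our subject is the guarantee for DQN itself. In centralized optimization, sharp rates are known for the gradient method \cite{THG}, for gradients with relative errors \cite{KGT,Gannot}, and for symmetric variable metrics and directions that satisfy a given angle condition \cite{UV}. These results do not cover the interaction between the network, the local Hessians and the correction. To our knowledge, the conditions of \cite{DQN} have remained the best available ones for general corrections.

In this paper we replace them by sharp conditions. Let $\mu$ and $L$ bound the local Hessians, let $\wmin$ and $\wmax$ bound the diagonal of $W$, and let $\theta\ge0$ be the splitting parameter of DQN. Put
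\begin{equation}\label{dab}
d=(1+\theta)(1-\wmin),\qquad a=d+\alpha\mu,\qquad b=d+\alpha L .
\end{equation}
First, we show that a step size that guarantees global convergence exists if and only if
\begin{equation}\label{rhostar}
\rho<\rho^*:=\frac{2\sqrt{ab}}{d\,(a+b)} .
\end{equation}
Unlike the bound in \cite{DQN}, this threshold does not involve $\wmax$, and it can be larger by an arbitrary factor. Second, we show that as $\alpha\to0$ the region of convergence is, up to its boundary,
\begin{equation}\label{region}
\rho d<1,\qquad \eps\,\bigl(1+\rho(1-\wmin)|1-\theta|\bigr)<1+\theta .
\end{equation}
At each point of this region, once $\alpha L$ is small enough, the worst-case rate is exactly
\begin{equation}\label{tau}
\tau=1-\eps\,\alpha\mu\,(1-\rho d)/b .
\end{equation}
The required smallness of $\alpha L$ does not depend on $n$, $p$, $L/\mu$ or the spectral gap of $W$. In particular, for $\theta\ge\sqrt2-1$ and any $\rho<1/d$, the full step converges globally when $\alpha L$ is small. Third, for the splitting $\theta=0$ recommended in \cite{DQN}, we find the exact step size threshold at fixed $\alpha$ under explicit conditions. Fourth, we prove global convergence of DQN-2 without safeguarding.

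Several ingredients are known. The number $2\sqrt{ab}/(a+b)$ is the Kantorovich--Gustafson cosine, and when all $w_{ii}$ are equal, the descent property under \eqref{rhostar} is an instance of Gustafson's angle criterion for operator products \cite{Gus}. We combine quadratic constraints with Lyapunov functions in the manner of \cite{LRP,Gannot}, and the weights in \eqref{weights} below are those of \cite{THG}. The new points are the treatment of irregular networks, the construction of divergent orbits with diagonal corrections, and a Lyapunov function that is valid on all of \eqref{region}.

Section 2 gives the assumptions and the notation. Section 3 contains the convergence theorems and the lower bounds. Section 4 treats DQN-2 and the choice of parameters, and Section 5 concludes.

\section{Preliminaries}

We work under the assumptions of \cite{DQN}, leaving out the degenerate case $\mu=L$.

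\medskip
\noindent{\bf Assumption A1.} Each $f_i$ is of class $C^2$, and $\mu I\preceq\nabla^2f_i\preceq LI$ on $\RR^p$, where $0<\mu<L$.

\noindent{\bf Assumption A2.} The network is a simple, undirected and connected graph.

\noindent{\bf Assumption A3.} The matrix $W$ is symmetric and stochastic, its positive off-diagonal entries correspond to the edges, and $0<\wmin\le w_{ii}\le\wmax<1$.
\medskip

Norms are Euclidean for vectors and spectral for matrices. Besides \eqref{dab}, we use
\[
m=\alpha\mu,\qquad M=\alpha L,\qquad \ud=(1+\theta)(1-\wmax),\qquad T=\frac2{1+\theta}.
\]
Let $F(x)=\sum_if_i(x_i)$ and
\[
\KK=\II-W\otimes I,\qquad \DD=(1+\theta)\diag(1-w_{ii})\otimes I,\qquad \GG=\DD-\KK .
\]
Since $x^T\KK x=\sum_{i<j}w_{ij}\|x_i-x_j\|^2\le2\sum_i(1-w_{ii})\|x_i\|^2$, we have
\begin{equation}\label{basic}
0\preceq\KK\preceq T\DD,\qquad -\DD\preceq\GG\preceq\DD,\qquad m\II\preceq\nabla^2\Phi\preceq T\DD+M\II .
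\end{equation}
Also, $\ud\,\II\preceq\DD\preceq d\,\II$. Let $x^*$ minimize $\Phi$, and put $E(x)=\Phi(x)-\Phi(x^*)$. Strong convexity gives $\|\nabla\Phi(x)\|^2\ge2mE(x)$.

\section{Convergence of the general DQN method}

Subsection 3.1 recalls the method. Subsection 3.2 proves convergence for all $\rho<\rho^*$, Subsection 3.3 gives the lower bounds, and Subsection 3.4 treats small $\alpha$.

\subsection{The method and its worst-case rate}

The Hessian splits as $\nabla^2\Phi(x^k)=\Ak-\GG$, where $\Ak=\DD+\alpha\nabla^2F(x^k)$ is block diagonal.

\medskip
\noindent{\bf Algorithm DQN} \cite{DQN}. Given $x^0$ and $\eps,\rho>0$, repeat for $k=0,1,\dots$
\begin{itemize}
\item[1.] Select a diagonal matrix $\LL_k$ with $\|\LL_k\|\le\rho$.
\item[2.] Compute $g=\nabla\Phi(x^k)$, $u=\Ak^{-1}g$ and $v=u-\LL_k\GG u$.
\item[3.] Put $x^{k+1}=x^k-\eps v$.
\end{itemize}

Write $E_k=E(x^k)$ and $\eta=\rho d$. Theorem 3.3 of \cite{DQN} assumes that $\eta\le(\ud+m)(1/b-\delta)$ for some $\delta>0$. With $\beta=(1+\eta)/(\ud+m)$ and $\tilde L=Td+M$, it states that the step $\eps=\delta/(\beta^2\tilde L)$ gives
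\begin{equation}\label{old}
E_{k+1}\le\Bigl(1-\frac{\delta^2m}{2\tilde L\beta^2}\Bigr)E_k .
\end{equation}

To discuss sharpness, fix the parameters $\alpha,\mu,L,\wmin,\wmax,\theta,\rho,\eps$. An \emph{instance} consists of $n$, $p$, costs and weights that satisfy A1--A3, a starting point, and a sequence of admissible corrections. The \emph{worst-case rate} $\rate$ is the infimum of the $\xi>0$ for which $E_k\le C\xi^{2k}E_0$ holds for all instances and all $k$, with a single constant $C$. We say that DQN \emph{can diverge} if $\|x^k\|\to\infty$ on some instance with $C^\infty$ costs.

\subsection{Global linear convergence rate}

Let $\eta_0=2a/(a+b)$ and $\eta_*=\rho^*d$. Then $(\ud+m)/b<\eta_0<\eta_*<1$, so the range of \cite{DQN} lies within $\eta<\eta_0$. For $\eta\le\eta_*$ define
\[
\psi=\begin{cases}1-\eta,&\eta\le\eta_0,\\[1mm]
\dfrac b{a+b}\Bigl(1-\dfrac{\eta^2}{\eta_*^2}\Bigr),&\eta\ge\eta_0,\end{cases}
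\qquad\qquad \lambda=\frac{\psi}{1-\eta^2}.
\]
Both numbers are positive for $\eta<\eta_*$ and vanish at $\eta_*$.

\begin{lemma}\label{descent}
Suppose that A1--A3 hold and $\rho\le\rho^*$. Then at every iteration
\[
g^Tv\ge\frac\psi b\,\|g\|^2\qquad\text{and}\qquad g^Tv\ge\lambda\,v^T(\DD+m\II)v .
\]
\end{lemma}

\begin{proof}
Let $r=u-v=\LL_k\GG u$. As $\LL_k$ commutes with $\DD$, \eqref{basic} gives $\|\DD^{-1/2}r\|\le\rho\|\DD^{1/2}u\|$. Take an orthonormal basis that diagonalizes each block of $\Ak$. In this basis $\DD$ has entries $t_jd$ with $t_j\in[\ud/d,1]$, and $\Ak$ has entries $A_j=t_jd+h_j$ with $h_j\in[m,M]$. The bound on $r$ reads $\sum_j(r_j^2/t_j-\eta^2t_ju_j^2)\le0$. Hence, for any $\nu>0$,
\begin{equation}\label{J}
2g^Tv\ge\sum_jJ_j,\qquad J_j=2A_ju_jv_j+\nu\bigl(r_j^2/t_j-\eta^2t_ju_j^2\bigr).
\end{equation}
We estimate one term and omit its index.

For the first claim take $\nu=\min\{b/\eta,\;2ab/((a+b)\eta^2)\}$. The first entry is the minimum exactly when $\eta\le\eta_0$. Substituting $v=u-r$, minimizing over $r$ and using $g=Au$, we get
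\[
J\ge\Bigl[\frac1A\Bigl(2-\nu\eta^2\frac tA\Bigr)-\frac t\nu\Bigr]g^2 .
\]
For $t=1$ the square bracket is a concave function of $1/A\in[1/b,1/a]$. It is smallest at $1/b$, because $\nu\eta^2(1/a+1/b)\le2$, and its value there is $2\psi/b\ge0$ in both cases. In particular the inner parenthesis is positive. If $t$ decreases with $h$ fixed, then $1/A$ increases and $t/A$ decreases, so the square bracket increases. Thus $J\ge2\psi g^2/b$ for all $t$.

For the second claim take $\nu=\max\{a/\eta,\,(a+b)/2\}$. In both cases
\begin{equation}\label{psi}
2a-a^2/\nu-\nu\eta^2=2a\psi .
\end{equation}
The left side is at most $2a(1-\eta)$, so $\lambda\le1/(1+\eta)\le1-\eta/4$. Substituting $r=u-v$ and minimizing over $u$ gives
\begin{equation}\label{Jmin}
J\ge\frac{2A-tA^2/\nu-t\nu\eta^2}{1-\eta^2t^2}\,v^2 .
\end{equation}
Let $J'$ be the expression $J$ with $t$ replaced by $1$ and with the same $h,u,v$. For $t=1$ the numerator in \eqref{Jmin} is smallest over $A\in[a,b]$ at $A=a$, since $\nu\ge(a+b)/2$. So $J'\ge2\lambda av^2$ by \eqref{psi}. For general $t$,
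\[
J=tJ'+(1-t)\Bigl[2huv+\nu\,\frac{1+t}t\,r^2\Bigr].
\]
As $h\le2\nu$ and $\nu\ge m/\eta$, the last bracket is at least
\[
2hv^2+2hrv+2\nu r^2\ge\Bigl(2h-\frac{h^2}{2\nu}\Bigr)v^2\ge2m\Bigl(1-\frac\eta4\Bigr)v^2\ge2\lambda mv^2 .
\]
Therefore $J\ge2\lambda(td+m)v^2$, and summation finishes the proof.
\end{proof}

Define the step sizes
\[
\eps_0=\min_{c\in\{\ud,\,d\}}\frac{2(c+m)}{Tc+M},\qquad \bar\eps=\lambda\,\eps_0 .
\]

\begin{te}\label{global}
Suppose that A1--A3 hold, $\rho<\rho^*$ and $0<\eps<\bar\eps$. Then DQN converges to $x^*$ from every starting point, and
\begin{equation}\label{new}
E_{k+1}\le\Bigl(1-\frac{2m\psi}b\,\eps\Bigl(1-\frac\eps{\bar\eps}\Bigr)\Bigr)E_k,\qquad k=0,1,\dots
\end{equation}
\end{te}

\begin{proof}
The quotient that defines $\eps_0$ is monotone in $c$, so $\eps_0(T\DD+M\II)\preceq2(\DD+m\II)$. The second inequality of Lemma \ref{descent} then gives
\begin{equation}\label{coco}
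2g^Tv\ge\bar\eps\,v^T(T\DD+M\II)v .
\end{equation}
By \eqref{basic} and Taylor's formula,
\[
E_{k+1}\le E_k-\eps g^Tv+\frac{\eps^2}2v^T(T\DD+M\II)v\le E_k-\eps\Bigl(1-\frac\eps{\bar\eps}\Bigr)g^Tv .
\]
Finally, $g^Tv\ge\psi\|g\|^2/b\ge2m\psi E_k/b$.
\end{proof}

\subsection{Divergence and lower bounds on the rate}

One bad step does not imply divergence. The next lemma turns one step in the plane into a whole orbit. A diagonal correction cannot be rotated along with the iterate, so we raise the dimension until a permutation of coordinates does the work of the rotation.

\begin{lemma}\label{orbit}
Let $\ell\in\{0,Td\}$ and $h\in[m,M]$. Let $u,v\in\RR^2$ satisfy $u\ne0$ and $\|u-v\|\le\rho\,|d-\ell|\,\|u\|$. Put
\[
g=\diag(a,b)\,u,\qquad \zeta=\frac{\|g-\eps(\ell+h)v\|}{\|g\|}.
\]
Then $\rate\ge\zeta$. If $\zeta>1$, then DQN can diverge.
\end{lemma}

\begin{proof}
As in \cite{UV}, we use that a vector $z\ne0$ can be mapped to any $z'$ by a symmetric matrix of norm $\|z'\|/\|z\|$, namely a multiple of a reflection.

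\emph{Step 1: perturbation.} Write $v=(I-S)u$ with $S$ symmetric and $\|S\|\le\rho|d-\ell|$, and rotate the plane so that $S=\diag(\sigma_1,\sigma_2)$. Of the relation between $g$ and $u$ we keep only $(g-au)^T(bu-g)\ge0$, which says that $u$ lies in the disc with diameter $[g/b,g/a]$.

It suffices to prove the lemma after changes that move $\zeta$ arbitrarily little. Keeping $v=(I-S)u$ and the bound on $S$, we may thus assume that $\sigma_j\ne1$, $m<h<M$, $g_1g_2\ne0$, and that $u$ is interior to the disc. With
\[
o_j=u_j/g_j,\qquad c_j=1-\eps(\ell+h)(1-\sigma_j)o_j,\qquad \pi_j=g_j^2/\|g\|^2,
\]
we have
\begin{equation}\label{share}
\sum_{j=1}^2\pi_j(1-ao_j)(bo_j-1)>0,\qquad \zeta^2=\pi_1c_1^2+\pi_2c_2^2 .
\end{equation}
A small change of the $o_j$ makes $|c_1|$ and $|c_2|$ distinct and nonzero. Then $\zeta$ lies strictly between them and is strictly monotone in $\pi_1=1-\pi_2$. After a small change of $\pi_1$, we have $\zeta\ne1$ and
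\[
|c_1|^{p_1}|c_2|^{p_2}=\zeta^{\,p},\qquad p=p_1+p_2,
\]
for some positive integers $p_1,p_2$.

\emph{Step 2: the orbit.} Let $C$ be the diagonal matrix with $p_1$ entries $c_1$ followed by $p_2$ entries $c_2$. Build $O$ and $\Sigma$ in the same way from the $o_j$ and the $\sigma_j$. Define $z\in\RR^p$ by $z_1=1$ and $z_{j+1}=|C_{jj}|z_j/\zeta$. Then also $|C_{pp}|z_p/\zeta=z_1$, so $Cz=\zeta Uz$ for a signed permutation matrix $U$.

In particular $\|Cz\|=\zeta\|z\|$. By the equality in \eqref{share}, the first $p_1$ coordinates therefore carry exactly the share $\pi_1$ of $\|z\|^2$. The inequality in \eqref{share} becomes $(z-aOz)^T(bOz-z)>0$, that is,
\[
\Bigl\|z-\frac{a+b}2\,Oz\Bigr\|<\frac{b-a}2\,\|Oz\| .
\]
So there is a symmetric $H$ with $mI\prec H\prec MI$ and $(dI+H)Oz=z$. Put $y^k=\zeta^kU^kz$, $H_k=U^kHU^{-k}$ and $\Sigma_k=U^k\Sigma U^{-k}$. Each $\Sigma_k$ is diagonal, and
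\begin{equation}\label{rec}
y^k-\eps(I-\Sigma_k)(dI+H_k)^{-1}(\ell+h)y^k=\zeta^kU^kCz=y^{k+1}.
\end{equation}

\emph{Step 3: the costs.} If $\zeta>1$, consider all $k\ge0$. If $\zeta<1$, consider $k\le K$ for an arbitrary $K$. Choose a locally finite family of disjoint closed balls, with centers $y^k$ and radii $r_k$, that avoid the origin. Let $\chi:\RR\to[0,1]$ be smooth, with $\chi=1$ on $(-\infty,-1]$ and $\chi=0$ on $[0,\infty)$. Define the $C^\infty$ function $f$ by
\[
\alpha f(y)=\frac h2\|y\|^2+\frac12\sum_k\chi\Bigl(\frac1N\log\frac{\|y-y^k\|}{r_k}\Bigr)(y-y^k)^T(H_k-hI)(y-y^k).
\]
On the $k$th ball, $\alpha\nabla^2f=(1-\chi)hI+\chi H_k$ up to an error bounded by a constant times $1/N$, uniformly in $y$ and $k$. So $f$ satisfies A1 for large $N$. Moreover $\alpha\nabla f(y^k)=hy^k$ and $\alpha\nabla^2f(y^k)=H_k$.

Take two nodes with $w_{12}=1-\wmin$, $f_1(y)=f(y)$ and $f_2(y)=f(\pm y)$. The sign is plus if $\ell=0$ and minus if $\ell=Td$. Then $x^*=0$. On vectors $(y,\pm y)$, the matrices $\KK$ and $\GG$ act as multiplication by $\ell$ and $d-\ell$. Let both blocks of $\LL_k$ be $\Sigma_k/(d-\ell)$; if $d=\ell$, then $\Sigma_k=0$ and we take $\LL_k=0$. By \eqref{rec}, $x^k=(y^k,\pm y^k)$ is a run of DQN. It satisfies $\|x^k\|=\zeta^k\|x^0\|$, and hence $E_k\ge(m/\tilde L)\zeta^{2k}E_0$. Both claims follow.
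\end{proof}

\begin{te}\label{lower}
The following statements hold for all values of the remaining parameters.
\begin{itemize}
\item[(i)] If $\rho\ge\rho^*$, then for every $\eps>0$ DQN can diverge.
\item[(ii)] If $\rho<\rho^*$, then $\rate\ge1-\eps m\psi/b$.
\item[(iii)] If $\eps(Td+M)(1+\eta|1-T|)>2a$, or if $\eps>\eps_0$, then DQN can diverge.
\item[(iv)] Let $\theta=0$, $\rho<\rho^*$ and $\eps^*=2\lambda a/(2d+M)$. Then $\rate\ge1$ for $\eps=\eps^*$, and DQN can diverge for $\eps>\eps^*$.
\end{itemize}
\end{te}

\begin{proof}
Throughout, $u,v\in\RR^2$ and $g=\diag(a,b)u$. We first find, for each $\eta\le\eta_*$, nonzero vectors with
\begin{equation}\label{pair}
\|u-v\|=\eta\|u\|,\qquad g^Tv=\lambda a\|v\|^2 .
\end{equation}
For $\eta\le\eta_0$ take $u=(1,0)$ and $v=(1+\eta)u$. For $\eta>\eta_0$ let
\[
u=o\,(v_1,-v_2),\qquad o=\frac{b-a}{(a+b)(1-\eta^2)} .
\]
These are the minimizers in \eqref{Jmin} for $t=1$, $\nu=(a+b)/2$ and $A=a,b$. Hence
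\[
2g^Tv+\nu\bigl(\|u-v\|^2-\eta^2\|u\|^2\bigr)=2\lambda a\|v\|^2 .
\]
The difference $\|u-v\|-\eta\|u\|$ is positive at $v=(0,1)$. It is nonpositive at $v=(1,0)$, because $1-\eta\le(b-a)/(a+b)\le1+\eta$. So it vanishes at some unit vector $v$, which gives \eqref{pair}.

(i) Use \eqref{pair} with $\eta_*$ in place of $\eta$. Then $g^Tv=0$, so Lemma \ref{orbit} with $\ell=0$ applies with $\zeta>1$.

(ii) We have $(a+b)g^Tu=\|g\|^2+ab\|u\|^2$, and $s=\|u\|/\|g\|$ can take any value in $[1/b,1/a]$. Choose $s=\max\{1/b,\ \eta(a+b)/(2ab)\}$ and $v=u-\eta sg$. Then
\[
\frac{g^Tv}{\|g\|^2}=\frac{1+abs^2}{a+b}-\eta s=\frac\psi b .
\]
With $\ell=0$ and $h=m$ we get $\zeta\ge g^T(g-\eps mv)/\|g\|^2=1-\eps m\psi/b$.

(iii) Take $\ell=Td$, $h=M$, $u=(1,0)$ and $v=(1+\eta|1-T|)u$. The first condition gives $\zeta>1$. It holds in particular if $\eps>2(d+m)/(Td+M)$. The same argument applies to the smaller class of instances in which $\wmin$ is replaced by $\wmax$. Together these cover $\eps>\eps_0$.

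(iv) Take $\ell=2d$, $h=M$ and the vectors in \eqref{pair}. Then
\[
(\zeta^2-1)\|g\|^2=\eps\,(2d+M)^2(\eps-\eps^*)\|v\|^2 . \qedhere
\]
\end{proof}

Theorems \ref{global} and \ref{lower}(i) show that $\rho^*$ is the exact safeguard threshold. By part (ii), the coefficient of $\eps$ in \eqref{new} is optimal for every $\rho<\rho^*$. For $\theta=0$ we also obtain the exact step size threshold.

\begin{cor}\label{theta0}
Let $\theta=0$. Suppose that $\wmin=\wmax$, or $L\le2\mu$, or $\alpha L\le\eta(1-\eta)(1-\wmax)$. Then $\rate<1$ if and only if $\rho<\rho^*$ and $\eps<\eps^*$.
\end{cor}

\begin{proof}
Necessity follows from Theorem \ref{lower}. In the first two cases $\bar\eps=\eps^*$, and Theorem \ref{global} applies.

In the third case $\eta(a+b)\le2a\eta+M\le2a$. So $\eta\le\eta_0$, and we use \eqref{Jmin} with $\nu=a/\eta$. Its numerator is smallest over $A\in[ta,b]$ at $A=ta$, because $\nu/t\ge(a+b)/2$. Since $t\eta(1-\eta)\ge M/d$, it follows that
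\begin{align*}
J&\ge\frac{ta}{1+\eta}\Bigl(2+\frac{\eta(1-\eta)(1-t^2)}{1-\eta^2t^2}\Bigr)v^2\\
&\ge\frac a{1+\eta}\Bigl(2t+(1-t)\frac Md\Bigr)v^2\ \ge\ \eps^*(2td+M)v^2 .
\end{align*}
Thus \eqref{coco}, and with it \eqref{new}, holds with $\eps^*$ in place of $\bar\eps$.
\end{proof}

\noindent{\bf Remark.} The divergent instance, including its dimension, depends on $\eps$. The construction with $\ell=0$ works on every network with $w_{ii}=\wmin$ for all $i$, by giving all nodes the same data. So $\rho^*$ is the exact threshold on each such network.

\subsection{The exact region and rate for small penalty parameters}

For $\theta>0$, the matrix $\GG$ is smaller on the oscillating modes that limit the step size than on the consensus mode. Theorem \ref{global} does not use this. To exploit it, we subtract a quadratic form in the gradient from $\Phi$. Note that \eqref{region} is equivalent to
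\begin{equation}\label{region2}
\eta<1,\qquad \eps T(1+\eta|1-T|)<2 .
\end{equation}

\begin{te}\label{exact}
Fix $\theta\ge0$, $\rho,\eps>0$, $\wmin$ and $\wmax$.
\begin{itemize}
\item[(i)] If \eqref{region} holds, there are $M_0,C>0$, depending only on these five numbers, such that under A1--A3 and $\alpha L\le M_0$,
\[
E_k\le C\tau^{2k}E_0,\qquad k=0,1,\dots,
\]
with $\tau$ given by \eqref{tau}. Moreover $\rate=\tau$.
\item[(ii)] If one of the inequalities in \eqref{region} is strictly reversed, then DQN can diverge for all sufficiently small $\alpha$.
\end{itemize}
\end{te}

\begin{proof}
Part (ii) follows from Theorem \ref{lower}(i) and (iii). In part (i) we have $\eta\le\eta_0$ for small $M$, so $\rate\ge\tau$ by Theorem \ref{lower}(ii). It remains to prove the upper bound. Put $\iota=3M/\ud$. All constants below, and all smallness requirements on $\iota$, depend only on the five fixed numbers.

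\emph{Step 1: scaling.} Let $\Sb=\DD+M\II$ and $\mu_0=m/b$. We pass to the variable $\Sb^{1/2}x$, and from now on $g,u,v$ stand for $\Sb^{-1/2}g$, $\Sb^{1/2}u$, $\Sb^{1/2}v$. Thus $g$ is still the gradient and the step is still $-\eps v$. Define
\[
\QQ=\Sb^{-1/2}(\KK+m\II)\Sb^{-1/2}-\mu_0\II,\qquad
\PP=\frac bd\,\Sb^{-1/2}\GG\,\Sb^{-1/2},\qquad \XX=\II-\PP-\QQ .
\]
By \eqref{basic}, $0\preceq\QQ\preceq(T+\iota)\II$. Also $\|\PP\|\le1$, because $\DD\preceq(d/b)\Sb$. A direct computation gives
\[
\Sb^{1/2}\XX\,\Sb^{1/2}=\frac Md\,\KK+\Bigl(\frac Md-\frac mb\Bigr)(d\II-\DD),
\]
so $0\preceq\XX\preceq\iota\II$. From $\DD\preceq\Ak\preceq\Sb\preceq b\II$ and $u-v=(d/b)\LL_k\Sb\PP u$ we get
\begin{equation}\label{scaled}
u=(\II+\YY)g\ \text{ with }\ 0\preceq\YY\preceq\iota\II,\qquad \|u-v\|\le\eta\|\PP u\| .
\end{equation}
In the new variable, $\Phi(x)=\frac12x^T(\QQ+\mu_0\II)x+\Psi(x)$ with $0\preceq\nabla^2\Psi\preceq\iota\II$.

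\emph{Step 2: a constraint that involves only $\QQ$.} Let $q=v-(1-\eta)g$ and $w=q-\eta^2(\II-\PP^2)g$. Expand $0\le\eta^2\|\PP u\|^2-\|u-v\|^2$ using \eqref{scaled}. The terms quadratic in $\YY g$ have a nonpositive sum, so
\[
0\le\eta^2\|\PP g\|^2-\|g-v\|^2+2g^T\YY w-2\eta(1-\eta)g^T\YY g .
\]
Since $\|(\II-\PP^2)g\|\le2\|(\QQ+\XX)g\|$, the last two terms add up to at most
\[
\frac{w^T\YY w}{2\eta(1-\eta)}=O(\iota)\bigl(\|q\|^2+\|\QQ g\|^2+\|\XX g\|^2\bigr).
\]
Next, $2(\QQ g)^T\XX g\le g^T\XX g+\iota\|\QQ g\|^2$ implies
\[
\|\PP g\|^2\le\|(\II-\QQ)g\|^2+\iota\|\QQ g\|^2-g^T\XX g+\|\XX g\|^2 .
\]
As $\|\XX g\|^2\le\iota\,g^T\XX g$, the terms containing $\XX$ have a nonpositive total for small $\iota$. Hence, with a constant $C_1$,
\begin{equation}\label{Pi}
\Pi:=\eta^2\|(\II-\QQ)g\|^2-\|g-v\|^2+C_1\iota\bigl(\|q\|^2+\|\QQ g\|^2\bigr)\ge0 .
\end{equation}

\emph{Step 3: the Lyapunov function.} The bounds on the Hessian give, at every point,
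\begin{equation}\label{PL}
g^T(\QQ+2\iota\II)^{-1}g\le2E\le g^T(\QQ+\mu_0\II)^{-1}g .
\end{equation}
By \eqref{region2}, we can fix $\gamma\in(0,1)$ with $\eps T(1+\eta|1-T|+\gamma)<2$. For $t\ge0$ put
\[
\phi(t)=\eta\min\{1,\,|1-t|+\gamma\},\qquad R(t)=\frac{1-\phi(t)/\eta}t,\qquad R(0)=0 .
\]
Then $R=0$ on $[0,\gamma]$, $0\le R\le1$ and $tR(t)\le1-\gamma$. The function $t(1+\eta|1-t|)$ is increasing and $T\le2$, so
\begin{equation}\label{phiprop}
0<\phi(t)<1,\qquad \phi(t)\ge\eta|1-t|,\qquad \eps t(1+\phi(t))<2\qquad(0\le t\le T).
\end{equation}
Define
\[
V=E-\tfrac12\,g^TR(\QQ)\,g .
\]
For $\iota\le\gamma/4$, the first inequality in \eqref{PL} gives $\gamma E/2\le V\le E$. It thus suffices to prove $V_+\le\tau^2V$, where the subscript $+$ marks the next iterate. The theorem then holds with $C=2/\gamma$.

Let $s=\eps v$ and $y=\nabla\Psi(x)-\nabla\Psi(x_+)$, so that $g_+=g-(\QQ+\mu_0\II)s-y$. The function $\Psi$ is convex with an $\iota$-Lipschitz gradient. By \cite[Theorem 2.1.5]{Nes}, $\Psi(x)-\Psi(x_+)\ge\nabla\Psi(x_+)^Ts+\|y\|^2/(2\iota)$. Therefore
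\begin{equation}\label{interp}
2(E-E_+)\ge2g_+^Ts+s^T(\QQ+\mu_0\II)s+\|y\|^2/\iota .
\end{equation}
With $\kappa=\eps(1-\eta)$ we have $\tau=1-\kappa\mu_0$, which is at least $1/2$ for small $\iota$, and
\begin{equation}\label{weights}
E_+-\tau^2E=\tau(E_+-E)+\kappa\mu_0(E_++\tau E).
\end{equation}
Insert \eqref{interp} and the second inequality of \eqref{PL} in \eqref{weights}, add $\tau\eps\Pi/\eta\ge0$, and expand in an orthonormal eigenbasis of $\QQ$. This bounds $2(V_+-\tau^2V)$ by a sum with one term for each eigenvalue $t$. Using the same letters for the scalar coordinates, that term is
\begin{align*}
\Gamma={}&-\tau\bigl[2g_+s+(t+\mu_0)s^2+y^2/\iota\bigr]+\frac{\kappa\mu_0}{t+\mu_0}(g_+^2+\tau g^2)+R(t)(\tau^2g^2-g_+^2)\\
&+\frac{\tau\eps}\eta\bigl[\eta^2(1-t)^2g^2-(g-v)^2+C_1\iota(q^2+t^2g^2)\bigr].
\end{align*}
We show that $\Gamma\le0$ for all real $g,v,y$ and all $t\in[0,T+\iota]$.

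\emph{Step 4: small eigenvalues.} Let $t\le\gamma$, so that $R(t)=0$, and bound $\mu_0/(t+\mu_0)$ by $1$. Put $z=ts+y$. Then $s=\kappa g+\eps q$ and $g_+=\tau g-\mu_0\eps q-z$. Substitution gives the identities
\begin{align*}
-\tau(2g_+s+\mu_0s^2)+\kappa(g_+^2+\tau g^2)&=-2\tau\eps gq+\mu_0\eps^2q^2+2\eps zq+\kappa z^2,\\
\eta^2(1-t)^2g^2-(g-v)^2&=2\eta gq-q^2-\eta^2t(2-t)g^2 .
\end{align*}
The terms in $gq$ cancel in $\Gamma$, and so
\[
\Gamma\le-\tau\Delta+2\eps zq+\kappa z^2+O(\iota)(q^2+t^2g^2),
\]
where
\[
\Delta=\frac\eps\eta\,q^2+\eps\eta\,t(2-t)g^2+ts^2+\frac{y^2}\iota .
\]
By the Cauchy--Schwarz inequality, $z^2\le(t+\iota)\Delta$. Hence $\Gamma\le\bigl(-\frac12+O(\sqrt{t+\iota}\,)\bigr)\Delta$. There is therefore a constant $t_1\in(0,\min\{\gamma,T\})$ such that $\Gamma\le0$ whenever $t,\iota\le t_1$.

\emph{Step 5: the other eigenvalues.} For $t\in[t_1,T+\iota]$, the numbers $\mu_0$, $\mu_0/(t+\mu_0)$ and $1-\tau$ are $O(\iota)$. Thus, uniformly in $t$,
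\[
\Gamma\le-\frac\eps\eta\,B_t(g,v)-\frac{y^2}{2\iota}+O(\iota)(g^2+v^2)+O(1)\,|y|\,(|g|+|v|+|y|),
\]
where, with $\phi=\phi(t)=\eta(1-tR(t))$,
\[
B_t(g,v)=\phi\,(2gv-\eps tv^2)+(g-v)^2-\eta^2(1-t)^2g^2 .
\]
For $t\le T$, \eqref{phiprop} shows that
\[
B_t(g,v)\ge(1-\phi^2)\Bigl(g-\frac v{1+\phi}\Bigr)^2+\phi\Bigl(\frac2{1+\phi}-\eps t\Bigr)v^2
\]
and that the right side is positive definite. By continuity and compactness, there is a constant $c>0$ with $B_t\ge c(g^2+v^2)$ on $[t_1,T+\iota]$ for all small $\iota$. Young's inequality bounds the terms containing $|y|$ by $\frac{\eps c}{2\eta}(g^2+v^2)+O(1)y^2$. So $\Gamma\le0$ for small $\iota$, which completes the proof.
\end{proof}

\section{The variant DQN-2 and the tuning parameters}

\subsection{DQN-2 without safeguarding}

The lower bounds of Section 3 concern arbitrary corrections, and a specific correction can do better. Return to the original variables and let $\BB=\nabla^2\Phi(x^k)$. Without safeguarding, DQN-2 determines $\LL_k$ from $\LL_k\GG u=-(2\II-\BB)\GG u$, which gives
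\begin{equation}\label{dqn2}
v=u+(2\II-\BB)\GG u .
\end{equation}
We take \eqref{dqn2} as the definition, so that zero entries of $\GG u$ cause no difficulty. Local convergence is proved in \cite[Corollary 4.1]{DQN}, under conditions that include $\alpha<2\mu/L^2$. The following result is global, and its conditions do not involve $\mu$.

\begin{te}\label{two}
Suppose that A1--A3 hold and $\theta\ge0$. Put $\omega=1-\wmax$, and let $\alpha L\le\wmin$, $0<\eps\le1$ and $12\,\eps\alpha L\le\wmin\omega^2$. Then the iteration $x^{k+1}=x^k-\eps v$ with \eqref{dqn2} satisfies, from every starting point,
\[
E_{k+1}\le\Bigl(1-\frac{\eps m\,\wmin\omega}{2b}\Bigr)E_k .
\]
\end{te}

\begin{proof}
Write $v=u+u_1+u_2$, where $u_1=g-\BB u=\GG u$ and $u_2=g-\BB(u+u_1)$. So $v$ comes from one block Jacobi step and two Richardson steps for the Newton equation. Let $N(z)=2g^Tz-z^T\BB z$. Then $N(u)=u^T(\Ak+\GG)u\ge0$, and $N(z+r)-N(z)=r^T(2\II-\BB)r$ whenever $r=g-\BB z$. By \eqref{basic}, $2\II-\BB\succeq\wmin\II$. Hence
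\[
N(v)\ge N(u)+\wmin\bigl(\|u_1\|^2+\|u_2\|^2\bigr).
\]
Since $\Ak\succeq\omega\II$,
\[
u^T\Ak u=N(u)-u^Tu_1\le N(u)+\tfrac12u^T\Ak u+\|u_1\|^2/(2\omega).
\]
As $\wmin\omega\le1/4$, these two estimates give $u^T\Ak u\le N(v)/(\wmin\omega)$. Consequently
\[
\|g\|^2\le\frac{b\,N(v)}{\wmin\omega},\qquad
\|v\|^2\le3\bigl(\|u\|^2+\|u_1\|^2+\|u_2\|^2\bigr)\le\frac{6N(v)}{\wmin\omega^2}.
\]
We have $\nabla^2\Phi\preceq\BB+M\II$ everywhere, and $\eps\le1$. Therefore
\[
E_{k+1}\le E_k-\frac\eps2N(v)+\frac{\eps^2M}2\|v\|^2\le E_k-\frac\eps4N(v)\le E_k-\frac{\eps\,\wmin\omega}{4b}\|g\|^2 .
\]
The claim follows from $\|g\|^2\ge2mE_k$.
\end{proof}

\subsection{Discussion on the tuning parameters}

\textbf{The safeguard.} The threshold $\rho^*$ exceeds the bound $(\ud+m)/(db)$ of \cite{DQN} by a factor of at least $\sqrt{ab}/(\ud+m)$. As $\alpha\to0$, this factor tends to $(1-\wmin)/(1-\wmax)$. On a star with equal edge weights, the limit is $n-1$.

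\textbf{The step size.} Wherever \eqref{old} applies, we have $\delta\le(1-\eta)/b$ and $\eps_0\ge2(\ud+m)/\tilde L$. So with $\eps=\bar\eps/2$, the relative decrease in \eqref{new} is at least $2b/(\ud+m)$ times the one in \eqref{old}. This step gives $1-\rate\ge\bar\eps m\psi/(4b)$, while by Theorem \ref{lower} no step gives more than $\eps_0m\psi/b$. For $\eta\le\eta_0$ we have $\eps_0=(1+\eta)\bar\eps$. In that range, $\bar\eps$ is thus within a factor $2$ of the step size threshold, and $\bar\eps/2$ maximizes $1-\rate$ within a factor $8$.

\textbf{The full step.} For $\eps=1$, the second condition in \eqref{region} reads $\eta|1-\theta|<\theta(1+\theta)$. It holds for all $\eta<1$ exactly when $\theta\ge\sqrt2-1$, and it never holds for $\theta=0$. Theorem \ref{global} gives an explicit sufficient condition: $\bar\eps>1$ if $\eta\le\eta_0$ and
\[
\alpha L\le2(1-\wmax)\,\frac{\theta-\eta}{1+\eta}.
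\]
The combination $\theta=0$, $\eps=1$ used in the experiments of \cite{DQN} can therefore diverge for small $\alpha$ if the corrections are arbitrary. For DQN-2 it is justified by Theorem \ref{two} once $12\alpha L\le\wmin(1-\wmax)^2$.

\section{Conclusions}

DQN with general diagonal corrections has a globally convergent step size exactly when $\rho<\rho^*$. For small penalty parameters, its region of convergence is \eqref{region} up to the boundary, and its worst-case rate is \eqref{tau}. The variant DQN-2 needs no safeguard.

Two points remain open. We have not made the constant $M_0$ of Theorem \ref{exact} explicit. Also, outside the cases covered by Corollary \ref{theta0} and Theorem \ref{exact}, we give only upper and lower bounds on the step size threshold and on the rate.

\end{document}
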